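\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\adj}{\mathsf{adj}}
\DeclareMathOperator{\emb}{\mathsf{emb}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\def\cX{\mathcal{X}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}

\title{Letter graphs and labelled well-quasi-order:\\ reconstruction from cards of sublinear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

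\begin{abstract}
The $d$-deck of a graph is the multiset of its induced subgraphs on $d$ vertices. Kelly's strengthening of the reconstruction conjecture asserts that, for every fixed $r$, a sufficiently large $n$-vertex graph is determined by its $(n-r)$-deck. We prove a much stronger statement for graphs of bounded lettericity: for every $k$ there is $\eps>0$ such that a sufficiently large graph of lettericity at most $k$ is determined by its $\lfloor n^{1-\eps}\rfloor$-deck. The same holds in every hereditary class that is labelled well-quasi-ordered and has bounded linear clique-width. We show that these are exactly the classes obtained by iterating the letter graph construction a bounded number of times. Ordinary well-quasi-order is not sufficient for the theorem, and cards of polynomial size are necessary.
\end{abstract}

\section{Introduction}

A graph has lettericity at most $k$ if it can be written as a word over $k$ letters so that the adjacency of two vertices depends only on their letters and on which of them comes first. This parameter is due to Petkov\v sek \cite{Pet}. Graphs of bounded lettericity have bounded linear clique-width, and they are well-quasi-ordered by induced subgraphs even when their vertices carry labels \cite{AL}. Alecu, Kant\'e, Lozin and Zamaraev \cite{AKLZ} showed that computing lettericity is fixed-parameter tractable, and the general problem has since been proved NP-complete \cite{FGMM,Vat}. It is also shown in \cite{AKLZ} that the minimal graphs of lettericity more than $k$ have $2^{O(k^2\log k)}$ vertices. Thus the small induced subgraphs of a graph decide whether it is a $k$-letter graph. Here we ask whether they also decide \emph{which} $k$-letter graph it is.

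This is a question about reconstruction. The $d$-deck of a graph is the multiset of its $d$-vertex induced subgraphs, called cards. The Kelly--Ulam conjecture states that a graph on $n\ge3$ vertices is determined by its $(n-1)$-deck. Kelly's conjecture \cite{Kel,Man} states that the $(n-r)$-deck suffices when $n$ is large in terms of $r$; see the survey \cite{KW}. No constant $\alpha<1$ makes the $\lfloor\alpha n\rfloor$-deck sufficient for all large graphs \cite{Nyd}, and a path is not determined by its $\lfloor n/2\rfloor$-deck \cite{SW}. Groenland, Johnston, Scott and Tan \cite{GJST} reconstructed trees from cards of size $(8/9+o(1))n$. They also reconstructed degree sequences, and hence threshold graphs, from cards of size $O(\sqrt{n\log n})$. A word is determined by its subwords of length $O(\sqrt n)$, counted with multiplicity \cite{KR}. For $k$-letter graphs with general $k$, we know of no earlier result even for the $(n-1)$-deck.

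We prove that cards of size $n^{1-\eps}$ suffice, for some $\eps=\eps(k)>0$. In fact, we use only the two properties of lettericity mentioned at the start. Our main result, Theorem~\ref{thm:main}, says that \emph{in every hereditary labelled well-quasi-ordered class of bounded linear clique-width, all sufficiently large graphs are determined, among all graphs, by their $\lfloor n^{1-\eps}\rfloor$-decks}, where $\eps>0$ depends on the class. In particular, Kelly's conjecture holds in all these classes. They include the classes of bounded lettericity, of bounded shrub-depth and of bounded tree-depth. Labelled well-quasi-order under bounded linear clique-width has been studied, from the point of view of decidability, by Lopez \cite{Lop}.

The theorem does not reduce to the one for words, because a card shows neither the letters of its vertices nor their order. Moreover, one graph can have many essentially different word realisations. For example, when the decoder is a directed triangle, the first letter of a word can be renamed and moved to the end without changing the graph; this decoder is studied in \cite{ALWZ}. We show that letters can be read off from the adjacency to $2k$ marked vertices. However, a deck only gives sums over all choices of these vertices. The main task is to separate polynomially many coloured graphs of which only the sum of the decks is known.

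The paper is organised as follows. Section~\ref{sec:pre} contains the definitions. In Section~\ref{sec:sums}, we describe the classes in our theorem in terms of iterated letter graphs. In Section~\ref{sec:rec}, we prove the theorem, derive its consequences and give lower bounds. Open problems are collected in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

\paragraph{Coloured graphs and decks.}
Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. We put $\adj(x,y)=1$ if $x$ and $y$ are adjacent, and $\adj(x,y)=0$ otherwise. A \emph{palette} is a finite set $\Sigma$, and a \emph{coloured graph} is a graph with an arbitrary map $\chi$ from its vertices to a palette. The \emph{type} of a coloured graph is its isomorphism class. Embeddings are induced and preserve colours, and $\emb(F,G)$ is the number of embeddings of $F$ into $G$. By Kelly's lemma \cite{Kel}, two graphs $G,H$ on $n\ge d$ vertices have the same $d$-deck if and only if $\emb(F,G)=\emb(F,H)$ whenever $|F|\le d$.

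A class is \emph{hereditary} if it is closed under deleting vertices. Its \emph{obstructions} are the minimal graphs outside it. A class has \emph{bounded linear clique-width} if, for some $q$, each of its graphs has a vertex ordering in which the vertices of every prefix have at most $q$ different neighbourhoods in the rest of the graph. This is a standard equivalent form of the definition.

\paragraph{Labelled well-quasi-order.}
A hereditary class $\cX$ is \emph{labelled well-quasi-ordered} (\emph{lwqo}) if, for every palette, each infinite sequence of coloured graphs from $\cX$ has a member that embeds into a later one. By \cite{DL,DMT}, it makes no difference whether one allows only two colours or any well-quasi-ordered set of labels. A first-order formula is \emph{universal} if it consists of universal quantifiers followed by a quantifier-free formula. \emph{Existential} formulas are defined similarly.

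\begin{lemma}\label{lem:wqo}
Let $\cX$ be a hereditary lwqo class.
\begin{enumerate}[(a)]
\item $\cX$ has finitely many obstructions \textup{\cite{Pou,DRT}}.
\item Fix a palette and an integer $m\geq 0$, and consider pairs $(G,\bar y)$, where $G$ is a coloured graph from $\cX$ and $\bar y\in V(G)^m$. Suppose that an isomorphism-invariant property of such pairs is preserved by deleting vertices outside $\bar y$. Then the minimal pairs without the property have bounded size, and so the property is expressed by a universal formula.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of \textup{(b)}]
Encode $\bar y$ in the colours. The minimal pairs without the property form an antichain, so there are finitely many of them. The formula says that none of them embeds.
\end{proof}

\paragraph{Letter sums.}
A \emph{decoder} over $\Sigma$ is a function $A:\Sigma^2\to\{0,1\}$. The \emph{$A$-sum} of $\Sigma$-coloured graphs $G_1,\dots,G_p$, called \emph{blocks}, is obtained from their disjoint union by putting
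\[
\adj(x,y)=A(\chi(x),\chi(y))\qquad\text{for } x\in V(G_i),\ y\in V(G_j),\ i<j.
\]
An uncoloured graph is a \emph{$k$-letter sum} of some blocks if it is their $A$-sum for some colouring and decoder with $|\Sigma|\le k$. Let $\cS_0(k)$ consist of the graphs with at most one vertex, and let $\cS_{h+1}(k)$ consist of the $k$-letter sums of graphs from $\cS_h(k)$. These classes are hereditary, and $\cS_1(k)$ is the class of \emph{$k$-letter graphs}, that is, of graphs of lettericity at most $k$.

The next construction extends the compatibility graph of \cite{AKLZ}. Given a coloured graph $G$ and a decoder $A$, we draw an \emph{arc} from $x$ to $y\ne x$ if $\adj(x,y)\ne A(\chi(y),\chi(x))$. We write $x\le y$ if there is a directed path, possibly trivial, from $x$ to $y$. The strongly connected components of this digraph are the \emph{pieces} of $G$. Two colours $a,b$ are \emph{dependent} if $A(a,b)\ne A(b,a)$.

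\begin{observation}\label{obs:pieces}\leavevmode
\begin{enumerate}[(a)]
\item $G$ is the $A$-sum of the parts of an ordered partition if and only if no arc goes from a later part to an earlier one. Thus every piece lies within a block of any such sum, and $G$ is the $A$-sum of its pieces, taken in any topological order.
\item Two vertices are joined by exactly one arc if their colours are dependent, and by both arcs or neither otherwise.
\item Every piece of an induced subgraph lies in a piece of $G$. A union of pieces induces a subgraph with the same pieces.
\item In a hereditary lwqo class, for a fixed decoder, $x\le y$ is always witnessed by a path of bounded length. In particular, it is expressed by an existential formula.
\end{enumerate}
\end{observation}

Parts (a)--(c) follow from the definitions. Part (d) is Lemma~\ref{lem:wqo}(b) applied to the property $x\not\le y$.

\section{Iterated letter sums}\label{sec:sums}

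We first show that the colours in a letter sum can be replaced by colours that are visible in the graph.

\begin{lemma}\label{lem:marks}
Let $G$ be a non-empty $k$-letter sum of some blocks. There are vertices $y_1,\dots,y_{2k}$, not necessarily distinct, such that $G$ with the colouring $t(x)=(\adj(x,y_1),\dots,\adj(x,y_{2k}))$ is the $A$-sum of the same blocks for some decoder $A$.
\end{lemma}
\begin{proof}
For each original colour, choose a vertex of this colour in the first block that contains the colour, and one in the last such block. Write $u<w$ if the block of $u$ precedes that of $w$. If $u<w$, then $\adj(u,w)$ equals the adjacency of $u$ to the last chosen vertex with the colour of $w$. So, for a given $w$, it depends only on $t(u)$. Symmetrically, for a given $u$, it depends only on $t(w)$.

Now let $u<w$ and $u'<w'$, with $t(u)=t(u')$ and $t(w)=t(w')$. We may assume that the block of $u$ is not later than that of $u'$. Then $u<w'$, and $\adj(u',w')=\adj(u,w')=\adj(u,w)$. Hence we can define $A(t(u),t(w))=\adj(u,w)$ for all $u<w$.
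\end{proof}

Next, we show that letter graphs generate all classes with the two properties under study. The use of Simon's factorisation theorem in this setting follows \cite{NORS} and \cite{Lop}.

\begin{theorem}\label{thm:structure}
A hereditary class $\cX$ is lwqo and has bounded linear clique-width if and only if $\cX\subseteq\cS_h(k)$ for some $h$ and $k$.
\end{theorem}
\begin{proof}
We show by induction on $h$ that $\cS_h(k)$ has both properties. A $\Sigma$-coloured graph from $\cS_{h+1}(k)$ is given by one of finitely many decoders and a word of $(\Sigma\times[k])$-coloured graphs from $\cS_h(k)$. So $\cS_{h+1}(k)$ is lwqo by Higman's lemma \cite{Hig}. Concatenating orderings of the blocks with at most $q$ neighbourhoods per prefix gives an ordering with at most $k+kq$.

Conversely, let $G\in\cX$ have an ordering $v_1,\dots,v_n$ with at most $q$ neighbourhoods per prefix. Choose maps $\lambda_i:\{v_1,\dots,v_i\}\to[q]$ under which two vertices have the same image exactly when they have the same neighbours after $v_i$. There are maps $g_i:[q]\to[q]$ with $\lambda_i=g_i\circ\lambda_{i-1}$ on $\{v_1,\dots,v_{i-1}\}$. For an interval $I$, let $g_I$ be the composition of the maps $g_i$, $i\in I$, in their order. By Simon's theorem \cite{Sim}, the ordering can be split recursively into intervals, down to single vertices, to a depth bounded in terms of $q$. Each split is either into two intervals, or into intervals $I_1,\dots,I_p$ such that $g_{I_1}=\dots=g_{I_p}=e$ is idempotent.

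Consider a split of $I$ into $I_1,\dots,I_p$, and let $\lambda^j$ be the map $\lambda_i$ at the end of $I_j$. For $y\in I_j$, choose $R(y)\subseteq[q]$ such that a vertex $x$ of an earlier interval is adjacent to $y$ exactly when $\lambda^{j-1}(x)\in R(y)$. A union of $D$ consecutive intervals is a letter sum of these intervals, with a number of letters bounded in terms of $q$ and $D$. Indeed, colour $x$ by the index of its interval within the union, by $R(x)$, and by those values $\lambda^j(x)$, for $I_j$ in the union, that are defined. This deals with splits into two intervals.

For an idempotent split, colour $x\in I_i$ by $(e(\lambda^i(x)),R(x))$, and put $A((\alpha,R),(\alpha',R'))=1$ exactly when $\alpha\in R'$. If $j\ge i+2$, then $\lambda^{j-1}(x)=e(\lambda^i(x))$. Hence no arc goes from $I_j$ to $I_i$. The decoder depends only on $q$. So, by Observation~\ref{obs:pieces}(d), every piece of $G[I]$ lies within $D$ consecutive intervals, where $D$ depends only on $\cX$. Thus $G[I]$ is a letter sum of its pieces, and each piece is a letter sum of induced subgraphs of the graphs $G[I_j]$. The number of letters is bounded, and induction on the depth completes the proof.
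\end{proof}

\section{Reconstruction from cards of sublinear size}\label{sec:rec}

Suppose that $G$ and $H$ have the same small cards. We regard $G-H$ as a formal linear combination on which all small subgraph counts vanish. The plan is to transform it, keeping this property, until a single graph remains. That is impossible, because the constant function $1$ is also a subgraph count. Section~\ref{sec:tools} develops the transformations, Section~\ref{sec:induction} applies them to letter sums, and Section~\ref{sec:main} derives the results.

\subsection{Auxiliary tools}\label{sec:tools}

Let $\cX$ be a hereditary lwqo class. We work with sequences of counterexamples, using the following conventions. The integer $n$ runs through an infinite set, which may be replaced by an infinite subset at any time. Every object may depend on $n$ unless it is called \emph{fixed}, and statements are meant for all sufficiently large $n$. A statement proved for every choice of an object therefore holds for all choices at once, since otherwise we could make a bad choice for infinitely many $n$. A quantity is \emph{small} if it is $O(n^{1-\delta})$ for some fixed $\delta>0$. If $t$ is small, then so are $t\log n$, $tn^{o(1)}$ and $\sqrt{nt}$.

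\paragraph{Statistics.}
A \emph{structure} is a graph from $\cX$ with at most $n$ vertices, coloured from a fixed palette, with a fixed number of marked vertices. Formulas may refer to adjacency, equality, colours and marks. An \emph{$r$-statistic of cost $d$} is a function on structures of the form
\[
f(S)=\sum_i\lambda_i\,\big|\{\bar x: S\models\theta_i(\bar x)\}\big|,\qquad \lambda_i\in\mathbb Z,\quad \sum_i|\lambda_i|\le n^d .
\]
Here each $\theta_i$ is a universal formula, of any length, with at most $r$ quantifiers, and $\bar x$ has at most $d$ entries. We may also leave further variables free, so that $f$ depends on some vertices as well. On structures without marks, $0$-statistics of cost $d$ are linear combinations of the functions $\emb(F,\cdot)$ with $|F|\le d$. A \emph{statistic} is an $r$-statistic with $r$ fixed, and it is \emph{cheap} if its cost is small. We use three rules.

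\begin{itemize}
\item Sums and products of $r$-statistics are $r$-statistics, because the members of a conjunction can share their universal quantifiers. Costs add under multiplication. Adding two statistics, or summing over a free variable, increases the cost by at most one. A statistic of cost $d$ has absolute value at most $n^{2d}$.
\item Call a formula \emph{simple} if it is a fixed Boolean combination of universal formulas. Its indicator is a statistic of bounded cost. For a simple formula $\varphi(x)$, let $S[\varphi]$ be the coloured graph, without marks, induced by the vertices that satisfy $\varphi$. If $f$ is a $0$-statistic of cost $d\geq 1$, then $S\mapsto f(S[\varphi])$ is a statistic of cost $O(d)$.
\item Suppose that a statistic $f$ of cost $d\geq1$ takes at most $J$ values on a set $\cF$, and let $a$ be one of them. The product of $f-b$ over the other values $b$ has cost $O(Jd)$. On $\cF$, it equals a non-zero constant where $f=a$, and zero elsewhere. We call it a \emph{selector}.
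\end{itemize}

\paragraph{Invisible combinations.}
Let $z=\sum_S z_SS$ be an integer combination of isomorphism classes of structures. Put $\|z\|=\sum|z_S|$ and $\langle z,f\rangle=\sum z_Sf(S)$, and let $fz=\sum f(S)z_SS$. We call $z$ \emph{invisible} if its support has size $n^{O(1)}$, the quantity $\ln(1+\|z\|)$ is small, and $\langle z,f\rangle=0$ for every cheap $0$-statistic $f$. A class of coloured graphs, which may depend on $n$, is \emph{tame} if every invisible combination supported on it is zero.

We need a classical inequality \cite[Theorem A]{BEK}: a non-zero integer polynomial $\sum_{j=0}^na_jx^j$ has a root of multiplicity at most $\sqrt{2n\ln\sum|a_j|}$ at $1$. Equivalently:

\begin{lemma}\label{lem:moments}
Let $a_0,\dots,a_n$ be integers with $\sum|a_j|\le e^t$. If $\sum_ja_jj^i=0$ for all integers $i$ with $0\le i\le\sqrt{2nt}$, then all $a_j$ are zero.
\end{lemma}

The next lemma lets us use universal quantifiers freely. The case of one quantifier is essentially the argument of \cite{GJST} for counting components. The induction is analogous to Sherstov's approximation of $k$-CNF formulas by polynomials \cite{She}.

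\begin{lemma}\label{lem:filter}
If $z$ is invisible, then $\langle z,f\rangle=0$ for every cheap statistic $f$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being the definition. It suffices to treat a statistic $f$ that counts the tuples $\bar x$, of small length $d$, satisfying $\forall y\,\psi(\bar x,y)$, where $\psi$ is universal with $r-1$ quantifiers. Let $u(S,\bar x)$ be the number of vertices $y$ for which $\psi(\bar x,y)$ fails. It equals $|S|$ minus the number of $y$ for which $\psi$ holds, so it is an $(r-1)$-statistic of bounded cost. Put
\[
a_j=\sum_Sz_S\,|\{\bar x:u(S,\bar x)=j\}|\qquad(0\le j\le n).
\]
Then $\sum|a_j|\le\|z\|n^d\le e^t$ for a small $t$. For $i\le\sqrt{2nt}$, the $(r-1)$-statistic $\sum_{\bar x}u(S,\bar x)^i$ has cost $O(d+\sqrt{nt})$, which is small. By induction, $\sum_ja_jj^i=0$. Lemma~\ref{lem:moments} gives $\langle z,f\rangle=a_0=0$.
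\end{proof}

\begin{lemma}\label{lem:ops}
Let $z$ be invisible and let $\varphi(x)$ be a simple formula. Each of the following operations produces an invisible combination.
\begin{enumerate}[(i)]
\item Multiply $z$ by a cheap statistic.
\item Add a mark, that is, replace each $S$ by the sum of the structures $(S,y)$ over $y\in V(S)$.
\item Replace each $S$ by $S[\varphi]$, possibly recoloured by fixed quantifier-free formulas evaluated in $S$.
\item Keep only the terms with $u(S)=p$. Here $p$ is arbitrary, $u$ takes values in $\{0,\dots,n\}$, and some non-zero multiple of $u$ is a statistic of cost $n^{o(1)}$. For example, we can take $u(S)=|S[\varphi]|$.
\item Keep only the terms with $S[\varphi]\cong F$. Here $F$ is arbitrary, and the graphs $S[\varphi]$, for $S$ in the support, lie in a tame class.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounds on the support and on the norm are preserved. In (i)--(iii), evaluating a cheap $0$-statistic on the new combination amounts to evaluating a cheap statistic on $z$, so Lemma~\ref{lem:filter} applies.

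For (iv) and (v), let $g$ be a cheap $0$-statistic. Then $gz$ is invisible by (i), and we must show that its coefficients sum to zero over the terms that are kept. In (iv), let $a_j$ be the sum of its coefficients over the terms with $u(S)=j$. Lemma~\ref{lem:filter} gives $\sum_j a_jj^i=0$ for all $i$ up to any small bound. So $a_p=0$ by Lemma~\ref{lem:moments}. In (v), apply (iii) to $gz$. The result is zero by tameness, and its coefficient at $F$ is the required sum.
\end{proof}

It is important that these operations may be applied only a bounded number of times, since each of them can weaken the exponent hidden in the word ``small''.

A \emph{refinement} of $z$ is an invisible combination, non-zero for infinitely many $n$, whose support is contained in that of $z$. The support of a refinement cannot be a single structure, because its coefficients sum to zero. We say that a property can be \emph{imposed} if it holds throughout the support of some refinement. The usual way to impose a property is to add marks, apply (i), (iv) and (v), and then forget the marks by (iii). This multiplies each $z_S$ by the total weight of the markings of $S$ that survive.

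For a fixed $\delta>0$, a non-zero invisible combination is \emph{$\delta$-reduced} if no refinement makes its support smaller by a factor of $n^\delta$ or more.

\begin{lemma}\label{lem:reduced}
Every non-zero invisible combination has a $\delta$-reduced refinement. Let $z$ be $\delta$-reduced, and let $\Phi$ be a set of properties. Suppose that each structure in the support has at most $N$ of them, and that each property in $\Phi$ that occurs in the support can be imposed. Then at most $Nn^\delta$ of them occur in the support.
\end{lemma}
\begin{proof}
A support of polynomial size can shrink by a factor of $n^\delta$ only a bounded number of times. If $z$ is $\delta$-reduced, then each property in $\Phi$ that occurs is shared by more than an $n^{-\delta}$ fraction of the support. Double counting gives the bound.
\end{proof}

\begin{lemma}\label{lem:halving}
Let $z$ be non-zero and invisible, let $\pi$ be any function on its support, let $r$ be fixed and let $d$ be small. Suppose that, whenever $\pi$ is not constant on a subset $\cF$ of the support, some $r$-statistic of cost $d$ is non-zero on at least one and at most half of the members of $\cF$. Then $\pi$ is constant on the support of some refinement of $z$.
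\end{lemma}
\begin{proof}
Choose such statistics one after another, each for the set on which the previous ones are all non-zero. After $O(\log n)$ steps, $\pi$ is constant on this set. The product of the statistics is cheap, so one application of Lemma~\ref{lem:ops}(i) suffices.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\cK$ be a fixed class of coloured graphs such that no difference of two distinct types from $\cK$ is invisible. There are fixed $c$ and $\eps\in(0,1)$ such that any two distinct types from $\cK$ with at most $m$ vertices differ in $\emb(F,\cdot)$ for some $F$ with $|F|\le cm^{1-\eps}$.

Consequently, given $J$ types from $\cK$ with at most $m\le n$ vertices, for each of them there is a $0$-statistic of cost $O(Jm^{1-\eps})$ that is non-zero on this type and zero on the others.
\end{lemma}
\begin{proof}
Otherwise, for each $i\ge2$, there are two distinct types with at most $m_i$ vertices that agree on all $F$ with $|F|\le im_i^{1-1/i}$. They disagree on some $F$ with $|F|\le m_i$, so $m_i\to\infty$. If $n$ runs through the $m_i$, their difference is invisible, a contradiction. For the second statement, multiply together one function $\emb(F,\cdot)-\emb(F,\tau')$ for each of the other types $\tau'$.
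\end{proof}

\subsection{Letter sums of tame graphs}\label{sec:induction}

Fix a hereditary class $\cD\subseteq\cX$ whose coloured graphs form a tame class for every palette. Fix also a palette $\Sigma$ and a decoder $A$ over it. For $\Sigma'\subseteq\Sigma$, let $\cK(\Sigma')$ be the class of $\Sigma'$-coloured graphs from $\cX$ all of whose pieces induce graphs from $\cD$. This class is hereditary by Observation~\ref{obs:pieces}(c). Our aim is to prove that $\cK(\Sigma)$ is tame. We begin with the case in which the order of the pieces does not matter.

\begin{lemma}\label{lem:unordered}
Let $\cK_0$ consist of the members of $\cK(\Sigma)$ that do not contain two dependent colours. Then $\cK_0$ is tame.
\end{lemma}
\begin{proof}
Suppose that $z$ is a non-zero invisible combination supported on $\cK_0$. In a member $S$ of $\cK_0$ there are no arcs between distinct pieces. Hence $S$ is determined by the numbers $u_\tau(S)$ of its pieces of each type $\tau$. The function $|\Aut\tau|\,u_\tau$ is a $1$-statistic of cost $|\tau|$, since it counts the embeddings of $\tau$ whose image has no arc to the rest of $S$.

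\emph{Types with few vertices.} Pass to a $\frac12$-reduced refinement. We claim that, for some fixed $\gamma\in(0,\frac14]$, every $u_\tau$ with $|\tau|\le n^\gamma$ takes at most $\sqrt n$ values on the support. Otherwise, for infinitely many $n$, there is a type $\tau$ with $|\tau|=n^{o(1)}$ such that $u_\tau$ takes more than $\sqrt n$ values. By Lemma~\ref{lem:ops}(iv), we can impose the rarest value, a contradiction. The claim remains true in all further refinements.

\emph{Types that cover many vertices.} Let $\eps$ be given by Lemma~\ref{lem:separate} for the $\Sigma$-coloured graphs from $\cD$. Put $\delta=\gamma\eps/4$, $N=n^\delta$ and $s=n^{1-\delta}$, and pass to a $\delta$-reduced refinement. Call $\tau$ \emph{heavy} in $S$ if $|\tau|u_\tau(S)\ge s$. At most $N$ types are heavy in $S$.

If $\tau$ is heavy in some member of the support, then this can be imposed. When $|\tau|\le s$, multiply by the product of $|\Aut\tau|(u_\tau-i)$ over the integers $0\le i<s/|\tau|$, which has cost $O(s)$. When $|\tau|>s$, mark a vertex, require its piece to have type $\tau$ by Lemma~\ref{lem:ops}(v), and forget the mark. By Lemma~\ref{lem:reduced}, at most $N^2$ types are heavy in some member of the support. We call these types heavy.

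\emph{Isolating one structure.} We apply Lemma~\ref{lem:halving} with $\pi(S)=S$. Let $\cF$ be a subset of the support with at least two members, and let $T\ne\emptyset$ be the set of types $\tau$ for which $u_\tau$ is not constant on $\cF$. It suffices to find, for some $\tau\in T$, a selector of uniformly small cost for the rarest value of $u_\tau$ on $\cF$.

If some $\tau\in T$ has $|\tau|\le n^\gamma$, then the selector has cost $O(n^{1/2+\gamma})$. If some $\tau\in T$ is not heavy, then $|\tau|<s$ and $u_\tau<s/|\tau|$, so the selector has cost $O(s)$.

Otherwise $|T|\le N^2$, and all types in $T$ have more than $n^\gamma$ vertices. Let $\tau\in T$ have the largest number of vertices, say $m$. By Lemma~\ref{lem:separate}, there is a $0$-statistic $f$ of cost $O(N^2m^{1-\eps})$ that is non-zero on $\tau$ and zero on the rest of $T$. Let $P(x)$ be the piece containing $x$, which is defined by a simple formula. Then
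\[
g(S)=\sum_{x\in V(S)}f(P(x))
\]
is a statistic of cost $O(N^2m^{1-\eps})$. On $\cF$ it equals $mf(\tau)u_\tau$ plus a constant, so it takes at most $2n/m$ values. A selector for its rarest value has cost
\[
O(N^2nm^{-\eps})=O(n^{1+2\delta-\gamma\eps})=O(n^{1-2\delta}).
\]
Lemma~\ref{lem:halving} now gives a refinement supported on a single structure, a contradiction.
\end{proof}

We turn to the case in which the order is governed by one pair of dependent colours.

\begin{lemma}\label{lem:ordered}
Let $a,b$ be dependent colours, and let $\cK_{ab}$ consist of the members of $\cK(\Sigma)$ in which every piece contains $a$ or $b$. If $\cK(\Sigma\setminus\{a\})$ and $\cK(\Sigma\setminus\{b\})$ are tame, then so is $\cK_{ab}$.
\end{lemma}
\begin{proof}
List the pieces of $S\in\cK_{ab}$ in a topological order, and cut the list into \emph{levels} as follows. A piece containing both $a$ and $b$ is a level by itself. A maximal run of pieces without $b$ forms a level, and so does a maximal run of pieces without $a$.

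Any two pieces from consecutive levels are joined by an arc, by Observation~\ref{obs:pieces}(b). Hence $x\le y$ whenever the level of $x$ precedes that of $y$. It follows that the level of $x$ precedes that of $y$ if and only if $x\le y$, $y\not\le x$, and both colours $a,b$ appear in $\{w:x\le w\le y\}$. So the levels do not depend on the chosen order, and precedence is expressed by a simple formula.

Let $L(x)$ be the level of $x$. Its \emph{position} $p(x)$ is the number of vertices in earlier levels. Both $p(x)$ and $|L(x)|$ are statistics of bounded cost. The structure $S$ is the $A$-sum of its levels, so it is determined by the word $w(S)$ formed by their types.

Every level belongs to $\cD$, to $\cK(\Sigma\setminus\{a\})$ or to $\cK(\Sigma\setminus\{b\})$. The union of these three classes is tame. Indeed, each of them is tame, and by Lemmas~\ref{lem:wqo}(b) and~\ref{lem:ops}(i) an invisible combination can be restricted to any one of them.

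\begin{claim}\label{cl:pairs}
No difference of two distinct types from $\cK_{ab}$ is invisible.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:pairs}]
For some $p$ and $\tau$, exactly one of the two structures has a level of type $\tau$ at position $p$. Mark a vertex $x$, and use Lemma~\ref{lem:ops}(iv) and (v) to keep the terms with $p(x)=p$ and $L(x)\cong\tau$. The result is non-zero and all its coefficients have the same sign. So it is not invisible.
\end{proof}

\begin{claim}\label{cl:small}
If $s$ is small, then the members of $\cK_{ab}$ whose levels have at most $s$ vertices form a tame class.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:small}]
We may assume that $s$ is an integer with $s\ge n^{2/3}$. Let $z$ be a non-zero invisible combination supported on this class. The \emph{weight} of a word of level types is its total number of vertices. The position of an occurrence of a factor in $w(S)$ is the position of its first level.

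We first detect factors. Let $v$ be a non-empty word of weight at most $3s$ that occurs as a factor in some member of the support, and let $F_v$ be its $A$-sum. Choose vertices $o$ and $o'$ in the first and last levels of $F_v$. Call $Q\subseteq V(S)$ \emph{convex} if $x\le y\le x'$ and $x,x'\in Q$ imply $y\in Q$. For a listed set $Q$, this is a universal condition with a bounded number of quantifiers.

Let $f_v(S,x)$ be a sum over the embeddings $\iota$ of $F_v$ into $S$ that have convex image and satisfy $\iota(o)=x$. The summand is the product of two selectors, which require the levels of $\iota(o)$ and $\iota(o')$ in $S$ to have the same sizes as the first and last levels of $F_v$. Level sizes take at most $s$ values, so $f_v$ has cost $O(s)$.

A convex set $Q$ is a union of pieces, and it contains every level strictly between the first and the last level that it meets. Hence the levels of $S[Q]$ are the non-empty intersections of $Q$ with the levels of $S$. The selectors ensure that the first and last of them are whole levels. Thus the embeddings that contribute are exactly the isomorphisms from $F_v$ onto occurrences of $v$. For every $p$, we obtain
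\begin{equation}\label{eq:occ}
\sum_{x:\,p(x)=p}f_v(S,x)=
\begin{cases}c_v&\text{if $v$ occurs in $w(S)$ at position $p$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $c_v\ne0$ does not depend on $S$. So any such occurrence found in the support can be imposed: mark $x$, keep the terms with $p(x)=p$, multiply by $f_v$, and forget the mark.

Impose a common number of vertices on all structures in the support. If it is at most $s$, imposing one whole word leaves a single structure, a contradiction. Otherwise, impose a common prefix of weight between $s$ and $2s$. Then pass to a $\frac13$-reduced refinement.

Call a word $v=v'\tau$, with last letter $\tau$, an \emph{anchor} if $v'$ has weight in $[s,2s)$ and $v$ has no period of at most $\ell/2$, where $\ell$ is the number of letters of $v'$. Two occurrences of an anchor start more than $\ell/2$ letters apart. So every letter of $w(S)$ lies in at most two of them, and there are at most $2n/s$ occurrences. By Lemma~\ref{lem:reduced}, the set $P_v$ of positions at which $v$ occurs anywhere in the support has size at most $2n^{4/3}/s\le2s$. For $p\in P_v$, the statistic
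\[
g_{v,p}(S)=\sum_{x}f_v(S,x)\prod_{p'\in P_v\setminus\{p\}}(p(x)-p')
\]
therefore has cost $O(s)$. By \eqref{eq:occ}, on the support it equals a non-zero constant if $v$ occurs at position $p$, and zero otherwise.

Let $S\ne S'$ be in the support. Their words have the same weight, so their longest common prefix is followed by distinct letters $\tau$ and $\tau'$. This prefix has weight at least $s$. Let $v'=v_1\cdots v_\ell$ be its shortest suffix of weight at least $s$. One of $v'\tau$ and $v'\tau'$ is an anchor, as observed by Robson \cite{Rob}. Indeed, if they had periods $i,j\le\ell/2$, respectively, then
\[
\tau=v_{\ell+1-i}=v_{\ell+1-i-j}=v_{\ell+1-j}=\tau'.
\]
Hence some $g_{v,p}$ distinguishes $S$ from $S'$. On any subset of the support containing both, a selector for the rarer of its two values has cost $O(s)$. Lemma~\ref{lem:halving} gives a refinement supported on a single structure, a contradiction.
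\end{proof}

It remains to deal with large levels. Let $z$ be a non-zero invisible combination supported on $\cK_{ab}$. By Claim~\ref{cl:pairs}, Lemma~\ref{lem:separate} applies to $\cK_{ab}$ and gives some $\eps$. Put $\delta=\eps/4$, $N=n^\delta$ and $s=\lceil n^{1-\delta}\rceil$. A level is \emph{large} if it has more than $s$ vertices, so a structure has at most $N$ large levels. The \emph{span} of $L(x)$ is the pair $(p(x),|L(x)|)$.

Pass to a $\delta$-reduced refinement. The presence of a level with a given span can be imposed by marking a vertex and applying Lemma~\ref{lem:ops}(iv) twice. So the set $B$ of spans of large levels in the support has size at most $N^2$. For $\sigma\in B$, put
\[
e_\sigma(S,x)=\prod_{i=1}^{s}\big(|L(x)|-i\big)\prod_{(p,q)\in B\setminus\{\sigma\}}\Big((p(x)-p)^2+(|L(x)|-q)^2\Big).
\]
This statistic has the small cost $O(s+N^2)$. On the support, it equals a non-zero constant if $L(x)$ has span $\sigma$, and zero otherwise. Thus $\sum_xe_\sigma(S,x)$ takes at most two values, according to whether $S$ has a level with span $\sigma$. By Lemma~\ref{lem:halving}, we may assume that the large levels have the same spans in all structures of the support.

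Each structure is now divided in the same way into at most $2N+1$ \emph{slots}. These are the large levels and the stretches before, between and after them. The content of a slot is defined by a simple formula from at most two marks, placed in large levels with prescribed spans. It is either a level or a structure as in Claim~\ref{cl:small}, so it lies in a tame class. By Lemma~\ref{lem:ops}(iv) and (v), any type of content that occurs in a given slot can be imposed. Pass once more to a $\delta$-reduced refinement. Then at most $N$ types occur in each slot.

Let $\cF$ be a subset of the support with at least two members. The content of some slot is not constant on $\cF$. By Lemma~\ref{lem:separate}, there is a $0$-statistic $f$ of cost $O(Nn^{1-\eps})$ that is non-zero on the rarest content of this slot in $\cF$ and zero on its other contents. Evaluate $f$ on the graph that the formula of the slot defines from its marks. Multiply by the statistics $e_\sigma$ for the prescribed spans of these marks, and sum over the marks. The result has cost $O(s+N^2+Nn^{1-\eps})$, which is small. On $\cF$, it is non-zero exactly when the slot has the chosen content. Lemma~\ref{lem:halving} gives a refinement supported on a single structure, a contradiction.
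\end{proof}

\begin{proposition}\label{prop:sums}
The class $\cK(\Sigma)$ is tame.
\end{proposition}
\begin{proof}
We use induction on $|\Sigma|$. For each dependent pair $a,b$, let $S_{ab}$ be the subgraph of $S$ induced by the pieces that contain $a$ or $b$. Let $S_0$ be induced by the pieces that lie in no $S_{ab}$. These subgraphs are defined by simple formulas. They belong to $\cK_{ab}$ and $\cK_0$, respectively, which are tame by Lemmas~\ref{lem:unordered} and~\ref{lem:ordered} and the induction hypothesis. Given a non-zero invisible combination, a bounded number of applications of Lemma~\ref{lem:ops}(v) yields a refinement on which the types of $S_0$ and of all $S_{ab}$ are constant. It suffices to show that these types determine $S$.

Write $S$ as the $A$-sum of a word of piece types. The subgraphs determine the multiplicity of each type. Suppose that two distinct types $\tau,\tau'$ contain dependent colours $a,b$, respectively. Then every piece of type $\tau$ is joined by an arc to every piece of type $\tau'$, and all these pieces lie in $S_{ab}$. Hence $S_{ab}$ determines the subword formed by the letters $\tau$ and $\tau'$.

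Now take two structures with the same data, and match the $i$th piece of each type in one word with the $i$th piece of that type in the other. Any two pieces that contain dependent colours keep their relative order. For any other two pieces, the order does not affect the edges between them. So the matching yields an isomorphism.
\end{proof}

\subsection{The main theorem and its consequences}\label{sec:main}

\begin{proposition}\label{prop:tame}
For all $h$ and $k$ and every palette, the coloured graphs from $\cS_h(k)$ form a tame class.
\end{proposition}
\begin{proof}
We use induction on $h$. For $h=0$, the counts of subgraphs with at most one vertex suffice. For the step, put $\cX=\cS_{h+1}(k)$ and $\cD=\cS_h(k)$. The class $\cX$ is lwqo by Theorem~\ref{thm:structure}. Let $z$ be a non-zero invisible combination of $\Sigma_0$-coloured graphs from $\cX$, and choose a non-empty graph $S$ in its support.

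By Lemma~\ref{lem:marks} and Observation~\ref{obs:pieces}(a), there are $2k$ vertices of $S$ and a decoder $A$ over $\Sigma=\Sigma_0\times\{0,1\}^{2k}$ with the following property. If every vertex of $S$ is given its old colour together with its adjacency to these $2k$ vertices, then all pieces belong to $\cD$. There are finitely many decoders over $\Sigma$, so we may assume that $A$ is fixed.

Add $2k$ marks to $z$, recolour every structure in this way, and forget the marks. Then multiply by the indicator of $\cK(\Sigma)$, which is a statistic of bounded cost by Lemma~\ref{lem:wqo}(b). The result is invisible by Lemma~\ref{lem:ops}. A recoloured graph determines the graph it came from, so there is no cancellation, and a recolouring of $S$ survives. This contradicts Proposition~\ref{prop:sums}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cX$ be a hereditary labelled well-quasi-ordered class of bounded linear clique-width. There are $\eps>0$ and $n_0$ such that the following holds. If $G\in\cX$ has $n\ge n_0$ vertices, then every graph with the same $\lfloor n^{1-\eps}\rfloor$-deck as $G$ is isomorphic to $G$.
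\end{theorem}
\begin{proof}
By Theorem~\ref{thm:structure} and Proposition~\ref{prop:tame}, the class $\cX$ is tame. Let $c$ and $\eps'$ be given by Lemma~\ref{lem:separate}, and put $\eps=\eps'/2$ and $d=\lfloor n^{1-\eps}\rfloor$. Suppose that $H$ has the same $d$-deck as $G$. Counting the cards shows that $|H|=n$. For large $n$, every obstruction of $\cX$ has at most $d$ vertices, by Lemma~\ref{lem:wqo}(a). Hence $H\in\cX$. Also $d\ge cn^{1-\eps'}$ for large $n$, so $H\cong G$.
\end{proof}

The same argument applies to sums of decks. For each fixed $C$, and with $\eps$ depending also on $C$, two different multisets of at most $n^C$ graphs of large order $n$ from $\cX$ have different unions of $\lfloor n^{1-\eps}\rfloor$-decks. Otherwise their difference would be invisible.

\begin{corollary}\label{cor:classes}
For every $k$ there is $\eps>0$ such that all sufficiently large graphs of lettericity at most $k$ are determined by their $\lfloor n^{1-\eps}\rfloor$-decks. The same holds for every class of bounded shrub-depth, and in particular for every class of bounded tree-depth.
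\end{corollary}
\begin{proof}
The $k$-letter graphs form $\cS_1(k)$. A graph with a tree-model of depth $h$ with $k$ colours, in the sense of \cite{GHNO}, belongs to $\cS_h(k)$.
\end{proof}

Spinoza and West \cite{SW} showed that, for $n\geq4$, the path $P_n$ has the same $\lfloor n/2\rfloor$-deck as the disjoint union of $C_{\lceil n/2\rceil+1}$ and $P_{\lfloor n/2\rfloor-1}$. Disjoint unions of paths are well-quasi-ordered and have bounded linear clique-width. So the word ``labelled'' cannot be removed from Theorem~\ref{thm:main}.

In two natural settings, paths are the only obstacle. The first concerns letter graphs over infinite decoders, a direction proposed in \cite{AKLZ}. We say that a decoder has \emph{bounded degree} if each letter $a$ has a bounded number of letters $b$ with $A(a,b)=1$ or $A(b,a)=1$. For instance, the infinite directed path has bounded degree, and its letter graphs are the bipartite permutation graphs (see \cite{AKLZ}).

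\begin{corollary}
Let $\cX$ be a hereditary class. Suppose that it consists of letter graphs over a decoder of bounded degree, or that it excludes some complete bipartite graph as a subgraph. If some path is not in $\cX$, then the conclusion of Theorem~\ref{thm:main} holds. Otherwise, for every $n\ge4$, some $n$-vertex graph in $\cX$ is not determined by its $\lfloor n/2\rfloor$-deck.
\end{corollary}
\begin{proof}
Suppose that some path is excluded. In the first setting, every connected graph in $\cX$ has bounded diameter, and so it uses a bounded number $k$ of letters. Hence $\cX\subseteq\cS_2(k)$. In the second setting, the graphs in $\cX$ have no long path even as a subgraph \cite{GRS}, so they have bounded tree-depth. If no path is excluded, we use $P_n$.
\end{proof}

Finally, a standard counting argument shows that the cards in Theorem~\ref{thm:main} must have polynomial size.

\begin{proposition}
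If the $d$-deck determines all $n$-vertex graphs in $\cS_2(1)$, then $d=\Omega(n^{1/4}/\sqrt{\log n})$.
\end{proposition}
\begin{proof}
The class contains all disjoint unions of cliques, and there are $2^{\Omega(\sqrt n)}$ of them on $n$ vertices. For such a graph $G$ and $|F|\le d$, the number $\emb(F,G)$ is a symmetric function of degree at most $d$ in the sizes of the cliques. So the $d$-deck is determined by the first $d$ power sums of these sizes, which have at most $n^{d^2}$ possible values.
\end{proof}

\section{Conclusion}\label{sec:con}

Our proof leaves several questions open.

\medskip\noindent
{\it The exponent}. We obtain no explicit value of $\eps$, and each use of Lemma~\ref{lem:ops} weakens the exponent. Are all sufficiently large $k$-letter graphs determined by cards of size $n^{1/2+o(1)}$? This would come close to the bound for words in \cite{KR}.

\medskip\noindent
{\it Beyond linear clique-width}. Every hereditary lwqo class has bounded clique-width \cite{DMT}, but its linear clique-width may be unbounded. Our induction then breaks down, because the depth of the letter sums grows with the graph. We have not been able to remove this hypothesis, but we expect it to be unnecessary.

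\begin{conjecture}
The conclusion of Theorem~\ref{thm:main} holds for every hereditary labelled well-quasi-ordered class.
\end{conjecture}

\medskip\noindent
{\it Beyond well-quasi-order}. For general classes of bounded linear clique-width, paths show that cards of linear size are needed. Is there, for each such class, a constant $\alpha<1$ such that cards of size $\alpha n$ suffice for all large $n$?

\end{document}
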